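\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\ba}{\mathbf a}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}

\title[Mirror symmetry for quotients of K3 surfaces]{All-genus mirror symmetry for quotients of K3 surfaces by non-symplectic automorphisms}
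\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To each of the 95 families of weighted K3 hypersurfaces, and to the family of cubic fourfolds, we attach a K3 surface $X$ with a non-symplectic automorphism $\sigma$. We prove that the Gromov--Witten theory of $[X/\sigma]$ equals, in every genus, the Saito--Givental theory of the cones over the members of the family. Consequently its potentials are quasi-automorphic forms for an arithmetic subgroup of $O(2,r)$, where $r$ is the rank of the invariant lattice. Every odd prime order $p\le19$ occurs.
\end{abstract}

\maketitle

\section{Introduction}

A non-symplectic automorphism $\sigma$ of finite order polarizes a K3 surface $X$ by its invariant lattice $S(\sigma)$. Artebani, Boissi\`ere and Sarti \cite{ABS}, for involutions, and Comparin, Lyons, Priddis and Suggs \cite{CLPS}, for odd prime orders, showed that Berglund--H\"ubsch transposition carries this lattice to its mirror. Composite orders are considered in \cite{CP}, and Chiodo and Kalashnikov \cite{CK} explained the result by a duality of cohomology groups. The authors of \cite{CLPS} presented their theorem as the first step in a program relating the curve counts of the orbifold $[X/\sigma]$, the monodromy of K3 periods, and automorphic forms.

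The model for this program is in dimension one. The quotients of an elliptic curve by automorphisms of order $3$, $4$ and $6$ are mirror to the three simple elliptic singularities, and so their Gromov--Witten potentials are quasi-modular forms \cite{ST,KS,MR}. In dimension two the role of the simple elliptic singularities is played by the cones over weighted K3 hypersurfaces, which form 95 families \cite{Yo}. In this paper we carry out the program for all of them, and for the cones over cubic fourfolds. The notation in the following statement is explained in Section \ref{sec:back}.

\begin{thm}\label{thm:intro}
Let $(w_1,\dots,w_n;d)$ be one of the 95 weight systems, or $(1,1,1,1,1,1;3)$. There is a K3 surface $X$ with a purely non-symplectic automorphism $\sigma$ of order $d$ such that the orbifold $\cX=[X/\sigma]$ has the following properties. Let $r$ be the rank of $S(\sigma)$.
\begin{enumerate}
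\item[(a)] Every ancestor correlator of $\cX$ converges near a large radius limit in $S(\sigma)\otimes\C$. At a general point $t$ near this limit, the Frobenius manifold of $\cX$ and its correlators of all genera are those of the Saito--Givental theory of a non-degenerate polynomial $W$ with the given weights. Up to a fixed translation, $t/2\pi i$ is the period of the hypersurface $\{W=0\}$.
\item[(b)] The genus $g$ correlators with insertions in $S(\sigma)$ are quasi-automorphic tensors of weight $2g-2$ for the monodromy group of these hypersurfaces, which is an arithmetic subgroup of $O(2,r)$.
\item[(c)] The correlators of all genera lie in one finitely generated algebra over the field of rational functions in the coefficients of $W$.
\end{enumerate}
\end{thm}

Among the degrees $d$ are the odd primes $p\le19$, which are exactly the odd prime orders of non-symplectic automorphisms. For each of them there is a unique K3 surface with such an automorphism whose invariant lattice has the largest possible rank $23-p$ \cite{OZ,AST}.

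\begin{cor}\label{cor:prime}
For $p=3,5,7,11,13,17,19$, Theorem \ref{thm:intro} applies to the K3 surface with a non-symplectic automorphism of order $p$ and $r=23-p$. Its mirror is given in Table \ref{tab}.
\end{cor}

The orders $11$, $17$ and $19$ do not occur for the equations of \cite{CLPS}. The case $p=3$, $r=20$ is one of those noted there as having no mirror lattice. Its mirror is the family of cubic fourfolds.

The proof presents $\cX$ as a complete intersection in a toric stack. In general the defining line bundle is not convex, and some cohomology classes of $\cX$ do not come from the ambient stack. We therefore use Wang's mirror theorem \cite{Wa}, with a presentation enlarged by further monomials in the manner of \cite{CCIT,JSZ,SW}. We show that the derivatives of the resulting $I$-function reach every cohomology class and satisfy the relations of the Brieskorn lattice of an unfolding of $W$. Irreducibility of the critical locus then forces the Brieskorn lattice and the quantum connection to be isomorphic, together with their pairings. Higher genus follows from theorems of Teleman \cite{Te} and Milanov \cite{Mi}.

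The closest earlier work is that of Iritani, Milanov, Ruan and Shen \cite{IMRS}. They constructed the global higher genus theory of any quasihomogeneous singularity, which we use, and they defined quasi-modularity in the sense adopted here. Their mirror theorem concerns the quotient stack of a Fermat hypersurface by its maximal diagonal group, which has one K\"ahler parameter. Our theorem needs no Fermat polynomial, and it concerns smooth K3 surfaces with up to twenty K\"ahler parameters. The indexing of hypergeometric series by lattice points is taken from \cite{BH,Ir}. The relation between cubic fourfolds and a rigid K3 surface is known at the level of categories \cite{SS}. Orthogonal quasi-modularity, in a sharper sense, has been conjectured for Enriques surfaces by Oberdieck and Williams \cite{OW}.

We do not treat all non-symplectic automorphisms. The method needs generically semisimple quantum cohomology, which excludes, for instance, automorphisms fixing a curve of positive genus. We also do not determine the singularities of the automorphic tensors at periods that are not those of a non-degenerate polynomial.

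Section \ref{sec:back} recalls the two theories to be compared. Section \ref{sec:mirror} constructs $X$ and proves a precise form of Theorem \ref{thm:intro}. Section \ref{sec:ex} treats the prime orders.

\section{Background Material}\label{sec:back}

\subsection{Weight systems and periods}

We write $\N=\{0,1,2,\dots\}$ and let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. For $v\in\Z^n$ put $|v|=\sum_j w_jv_j/d$. The monomial $x^v$ has degree $|v|$. There are two cases.
\begin{itemize}
\item[I.] The weight system is one of the 95. Then $n=4$, and we put $\ell=1$ and $J_1=\{1,2,3,4\}$.
\item[II.] It is $(1,1,1,1,1,1;3)$. Then $n=6$, and we put $\ell=2$, $J_1=\{1,2,3\}$ and $J_2=\{4,5,6\}$.
\end{itemize}
In both cases the vectors $o_b=\sum_{j\in J_b}e_j$, for $1\le b\le\ell$, have $|o_b|=1$.

Let $\cM$ be the space of polynomials $W$ of degree $1$ that are \emph{non-degenerate}, that is, have an isolated critical point. The Jacobian ring $\Jac(W)$ has degrees between $0$ and $2$. Let $Y_W$ be the hypersurface $\{W=0\}$ in $\PP(w_1,\dots,w_n)$. By the residue theory of Griffiths and Steenbrink \cite{St}, its primitive middle cohomology $V$ has Hodge pieces $\Jac(W)_0$, $\Jac(W)_1$ and $\Jac(W)_2$, and the first and last are lines.

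Let $\DD$ be the corresponding period domain of type IV, $\cL$ its Hodge line bundle, and $\Gamma\subset O(V)$ the monodromy group. Let $\DD^\circ\subset\DD$ be the image of the universal cover of $\cM$. At the period of $W$, the line $\cL$ is spanned by the residue attached to $dx_1\cdots dx_n$, and the tangent space of $\DD$ is $\Jac(W)_1$.

\begin{lem}\label{lem:torelli}
The set $\DD^\circ$ is open and dense, and $\Gamma$ is arithmetic. If two points of the universal cover of $\cM$ have the same period, then the polynomials differ by a graded change of variables compatible with the markings.
\end{lem}

\begin{proof}
The period map is a submersion, by the description of the tangent space. The induced map to an arithmetic quotient of $\DD$ is algebraic \cite{Bo} and dominant. So its image is dense, and the image of $\pi_1(\cM)$ has finite index in the arithmetic group.

In Case II the last claim is the Torelli theorem for cubic fourfolds \cite{Vo}. In Case I the surfaces $Y_W$ form an equisingular family. Parallel transport between their minimal resolutions preserves the set of exceptional curves, the class of $\cO(1)$ modulo these curves, and an ample class. If it preserves the period, then by the Torelli theorem for K3 surfaces it is induced by an isomorphism $Y_W\cong Y_{W'}$ preserving $\cO(1)$. This gives an isomorphism of graded rings $\C[x]/(W)\cong\C[x]/(W')$. It lifts to $\C[x]$ because all $w_j<d$, and after rescaling it takes $W$ to $W'$.
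\end{proof}

\subsection{Saito--Givental theory}

The \emph{Brieskorn lattice} of $W$ is
\[
\cH_W=\C[x][z]\Big/\sum_j(z\partial_j+\partial_jW)\,\C[x][z],\qquad \deg z=1.
\]
It is a free graded $\C[z]$-module with $\cH_W/z\cH_W=\Jac(W)$. At $z=1$, its part of integral degree is identified with $V\otimes\C$, compatibly with the Gauss--Manin connections, and the class of $1$ spans $\cL$.

If $F$ is a deformation of $W$ over a power series ring $R$, the same formula, completed at $z$ and at the maximal ideal of $R$, defines a free $R[[z]]$-module $\cH_F$. A derivation $\partial$ of $R$ acts on it by $z\partial+\partial F$. The higher residue pairing $K$ on $\cH_F$ is flat, non-degenerate, and sesquilinear for $z\mapsto-z$. We normalize it to reduce to the residue pairing modulo $z$.

A \emph{good basis} is a homogeneous basis $\phi=(\phi_1,\dots,\phi_\mu)$ of $\cH_W$ such that $\deg\phi_1=0$ and all $K(\phi_\alpha,\phi_{\alpha'})$ are independent of $z$. We use the following results.

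\begin{thm}\label{thm:B}
Let $\phi$ be a good basis and let $F$ be a miniversal unfolding of $W$ over $\C[[s]]$.
\begin{enumerate}
\item[(i)] \cite{LLS}, \cite[\S3]{LLSS} There is a unique $\zeta\in\cH_F$ with
\[
e^{(F-W)/z}\zeta\in\phi_1+z^{-1}\langle\phi_1,\dots,\phi_\mu\rangle[z^{-1}][[s]].
\]
It is the expansion of a primitive form, and so defines a generically semisimple Frobenius manifold with tangent space $\Jac(W)$ at the origin.
\item[(ii)] \cite{Mi} The ancestor correlators given by Givental's formula \cite{Gi1} on the semisimple locus extend holomorphically to the origin. We write $\cF^{W,\phi}_{g,\ba}\in(\Jac(W)^*)^{\otimes k}$ for the value there of the genus $g$ correlator with powers $\ba=(a_1,\dots,a_k)$ of the $\psi$ classes.
\item[(iii)] \cite[\S5, in particular Proposition 5.2]{IMRS} These correlators are holomorphic in $(W,\phi)$. They depend on $\phi$ only through $\phi_1$ and the $\C$-span of $\phi$. Multiplying $\phi_1$ by $c$ multiplies them by $c^{2-2g}$. Two good spans are related by an operator $\mathsf R=1+\mathsf R_1z+\mathsf R_2z^2$, and their ancestor potentials are related by the quantization of $\mathsf R$.
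\item[(iv)] \cite[\S\S3--5]{IMRS} The complex conjugate of the Hodge filtration on the vanishing cohomology determines a canonical good span, depending real analytically on $W$.
\end{enumerate}
\end{thm}

The quantization in (iii) is a finite sum over stable graphs. It writes a correlator for one span as a polynomial in the entries of $\mathsf R_1$ and $\mathsf R_2$. The coefficients are polynomials in the correlators for the other span, contracted with the metric, and the constant term is the corresponding correlator.

\subsection{Gromov--Witten theory}

Let $G=\langle\sigma\rangle$ act on a K3 surface $X$ and faithfully on $H^{2,0}(X)$, and let $\cX=[X/G]$. We give the Chen--Ruan cohomology $H=\bigoplus_{h\in G}H^*(X^h,\C)^G$ the complex grading, shifted by ages. The age of an element $h\neq1$ is never an integer. For $2g-2+k>0$ and $t\in H^2(X,\C)^G$, the \emph{ancestor correlators} are
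\[
\cF_{g,\ba}(t)(\gamma_1,\dots,\gamma_k)=\sum_\beta e^{t\cdot\beta}\int_{[\overline{\cM}_{g,k}(\cX,\beta)]^{\rm vir}}\prod_i{\rm ev}_i^*(\gamma_i)\,\bar\psi_i^{a_i},
\]
where the classes $\bar\psi_i$ are pulled back from $\overline{\cM}_{g,k}$.

Over the Novikov ring, the correlators and the quantum product $\star$ are also defined at a formal point $\xi\in H$. There is a fundamental solution $\Phi(\xi)=1+O(z^{-1})$ with
\[
z\partial_\gamma\Phi=\Phi\circ(\gamma\star),\qquad \Phi(\xi)1=1+\xi/z+O(z^{-2}).
\]
Every point of Givental's Lagrangian cone, after changing the sign of $z$, has the form $z\Phi(\xi)\Upsilon$, where $\Upsilon$ contains no negative power of $z$ \cite{Gi2}. By Teleman's theorem \cite[Theorem 1]{Te}, at a semisimple point the ancestor correlators are given by Givental's formula.

\section{Mirror Symmetry}\label{sec:mirror}

\subsection{The K3 surfaces}

Let $N=\Z^n/\sum_b\Z o_b$, and write $\bar v$ for the class of $v$. Let $N_0$ be the kernel of the map $N\to\frac1d\Z/\Z$ given by $\bar v\mapsto|v|$. The cyclic group $G=N/N_0$ has order $d$ and is a subgroup of the torus $N_0\otimes\C^*$. We choose a set $A\subset\N^n$ of vectors of degree $1$, and a projective simplicial fan $\Sigma$ whose rays are generated by the $\bar m$ with $m\in A$.
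\begin{itemize}
\item[I.] The convex hull $\Delta$ of $\{m\in\N^4:|m|=1\}$ is reflexive with interior point $o_1$ \cite{Sk}. Let $A$ be the set of its other lattice points. Let $\Sigma$ come from a projective triangulation of $\partial\Delta$ with vertex set $A$. It is smooth for the lattice $N_0$ \cite{Ba}.
\item[II.] Let $A$ consist of the six vectors $3e_j$ and the vectors $2e_i+e_j$, $e_i+2e_j$ with $i\le3<j$. Start from the fan of $\PP^2\times\PP^2$ on the first six, and make star subdivisions at the others.
\end{itemize}

Let $P_0$ be the toric variety of $(N_0,\Sigma)$, with Cox coordinates $u_m$ and toric divisors $D_m$. We identify a cone $\tau$ with a subset of $A$, and write $O(\tau)$ for its orbit and $V(\tau)$ for the closure. Define $X\subset P_0$ by the equations
\begin{equation}\label{eq:f}
f_b=\sum_{j\in J_b}\prod_{m}u_m^{m_j}=0,\qquad 1\le b\le\ell .
\end{equation}
The class of $f_b$ is $L_b=\sum_m m_jD_m$, for any $j\in J_b$. Put
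\[
J(\tau)=\{j: m_j=0\text{ for all }m\in\tau\}.
\]
We call $\tau$ \emph{basic} if $J(\tau)$ is empty. This can happen only in Case I.

\begin{lem}\label{lem:X}
The surface $X$ is a K3 surface in the smooth locus of $P_0$. It is preserved by $G$, which acts faithfully on $H^{2,0}(X)$. Moreover:
\begin{enumerate}
\item[(i)] If $\tau$ is not basic, then $X$ is transverse to $O(\tau)$, and $(X\cap O(\tau))/G$ is an open subset of an affine space, possibly empty.
\item[(ii)] If $\tau$ is basic, then $O(\tau)$ is a point of $X$, and $\sum_{m\in\tau}m_j=1$ for some $j$.
\end{enumerate}
\end{lem}

\begin{proof}
The ratios of the monomials of $f_b$ are the characters $e_j^*-e_{j'}^*$ of $N\otimes\C^*$, so $G$ preserves $X$. On $O(\tau)$ only the monomials with $j\in J(\tau)$ survive. If $\tau$ is not basic, each $f_b$ has such a monomial. Their ratios are part of a coordinate system on the torus $O(\tau)/G$, and the equations are linear in these coordinates. This proves (i).

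Consider Case I and let $\tau$ be basic, so that $\sum_{m\in\tau}m-o_1\in\N^4$. There is an affine function that is $0$ at $o_1$, is $1$ on $\tau$, and is at most $1$ on $\Delta$. If $\tau=\{m\}$ then $m=o_1$, which is excluded. If $\tau=\{m,m'\}$ then $m+m'-o_1$ is a point of $\Delta$ at which the function is $2$. So $\tau=\{m,m',m''\}$. In the same way $m+m'+m''-2o_1\notin\N^4$, which gives (ii).

By (ii), the local equation of $X$ at a basic point has a linear term. Hence $X$ is smooth. It is an anticanonical divisor and $-K_{P_0}$ is nef and big, so $X$ is a K3 surface. Identify $N_0$ with $\{v\in\Z^4:|v|=0\}$, and let $\chi_j$ be the four coordinate characters. The $2$-form of $X$ is the residue of the invariant $3$-form divided by $\sum_j\chi_j$. The class of $\bar v$ in $G$ multiplies each $\chi_j$ by $e^{-2\pi i|v|}$, so it multiplies the $2$-form by $e^{2\pi i|v|}$.

In Case II, let $E$ be the Fermat cubic curve. The group $N/3N$ acts diagonally on $E\times E$, and $\bar v$ multiplies the $2$-form by $e^{2\pi i|v|}$. Before the subdivisions, the equations define the quotient of $E\times E$ by the symplectic subgroup $N_0/3N$. This surface meets only the orbits on which at most one coordinate of each block vanishes. Its singularities are nine points of type $A_2$, at $u_{3e_i}=u_{3e_j}=0$ with $i\le3<j$. The subdivisions resolve these points minimally, so $X$ is a generalized Kummer K3 surface.
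\end{proof}

From now on $\cX=[X/G]$, and $\sigma$ is a generator of $G$. The orbifold $\cX$ is the complete intersection \eqref{eq:f} in the toric stack $P$ with stacky fan $(N,\Sigma,(\bar m)_{m\in A})$. We use $D_m$ and $L_b$ also for the classes restricted to $\cX$.

\begin{rem}
In Case I, suppose that $W$ is an invertible polynomial with the given weights. If we keep only the four variables $u_m$ indexed by its monomials, then $f_1$ becomes the transpose $W^T$. Comparing the parts in the torus shows that $X$ is the surface $X_{W^T,\mathrm{SL}_{W^T}}$ of \cite{CLPS}, the Berglund--H\"ubsch mirror of $Y_W$.
\end{rem}

Let $\nu\in\Q^A$ and $\lambda\in\Q^\ell$ satisfy $\sum_m\nu_m m-\sum_b\lambda_bo_b\in\Z^n$, and put $\tau(\nu)=\{m:\nu_m\notin\N\}$. If $\tau(\nu)$ is not a cone, we set $Z(\nu,\lambda)=0$. Otherwise the fractional parts $\langle-\nu_m\rangle$ determine a sector of $P$, and hence a union of sectors of $\cX$. Suppose that
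\begin{equation}\label{eq:cond}
f_b\text{ vanishes on }V(\tau(\nu))\text{ whenever }\lambda_b\notin\N .
\end{equation}
We then let $Z(\nu,\lambda)\in H$ be the refined intersection of $V(\tau(\nu))$ with the divisors $\{f_b=0\}$ for which $\lambda_b\in\N$, regarded as a class on these sectors of $\cX$.

\begin{lem}\label{lem:span}
The space $H$ has no odd part. It has a basis $T_1=1,T_2,\dots,T_\mu$ with the following property. Each $T_\alpha$ equals $Z(-c,\lambda)$ for some $c\in[0,1]^A$ supported on a cone and some $\lambda\in[-1,0]^\ell$, such that
\[
v_\alpha:=\sum_mc_m m+\sum_b\lambda_bo_b\in\N^n .
\]
Here $v_1=0$. In Case I each $v_\alpha$ has a zero coordinate. In Case II it has at most one nonzero coordinate in each block.
\end{lem}

\begin{proof}
The space $H^2(X,\C)^G$ is spanned by divisors. By Lemma \ref{lem:X}(i), the open part of $X/G$ has trivial class group, and each curve $(X\cap D_m)/G$ is empty or irreducible and rational. So the untwisted sector is spanned by the classes $[X\cap V(\tau)]$.

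The twisted sectors of $\cX$ lying in one sector of $P$ form $[(X\cap V(\tau_0))/G]$ for a nonzero cone $\tau_0$. If $\tau_0$ is a ray, the coarse space is $\PP^1$, whose cohomology is spanned by the classes $[X\cap V(\tau)]$ with $\tau\supset\tau_0$. Otherwise the coarse space is finite, and consists of basic points and at most one other point. In all cases, therefore, the cohomology is spanned by the classes $[X\cap V(\tau)]$, where $\tau\supset\tau_0$ and $V(\tau)$ meets $X$. For a basic cone this means the class of the point.

Fix such a pair $\tau\supset\tau_0$, allowing $\tau_0=\emptyset$. Let $c_m\in(0,1)$ be the weights of the sector for $m\in\tau_0$, and put $c_m=1$ on $\tau\setminus\tau_0$ and $c_m=0$ elsewhere. Since $\sum c_m\bar m\in N$, there is $\lambda$, unique modulo $\Z^\ell$, such that $v=\sum c_mm+\sum\lambda_bo_b$ is integral.

If $\tau$ is not basic, the coordinates in $J(\tau)$ show that we may take $\lambda=0$, and then $v$ vanishes in these coordinates. If $\tau$ is basic, we take $\lambda\in[-1,0)$. All coordinates of $v$ are then greater than $-1$, and the one given by Lemma \ref{lem:X}(ii) is less than $1$. In both cases $v$ is as required and $Z(-c,\lambda)=[X\cap V(\tau)]$.
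\end{proof}

\subsection{Hypergeometric series}

Let $B=\{e_1,\dots,e_n\}\cup\{v_1,\dots,v_\mu\}$. In the rest of this section $m$ runs over the disjoint union $A\sqcup B$ unless we say otherwise, and $D_m=0$ for $m\in B$. Consider the polynomials
\[
W_y=\sum_{m\in A}y_mx^m-\sum_bx^{o_b},\qquad F=W_y+\sum_{m\in B}y_mx^m .
\]
The polynomial $W_y$ is non-degenerate for general $y$.

We extend the definition of $Z(\nu,\lambda)$ to $\nu\in\Q^{A\sqcup B}$. It is zero unless $\nu_m\in\N$ for all $m\in B$, and in that case these entries are ignored. For $q\in\Q$ put
\[
h(D,q)=\frac{\prod_{q<\rho<0}(D+\rho z)}{\prod_{0<\rho\le q}(D+\rho z)}\quad(\rho\in q+\Z),\qquad
C(\nu,\lambda)=\frac{\prod_mh(D_m,\nu_m)}{\prod_bh(L_b,\lambda_b)}\,Z(\nu,\lambda).
\]
For $v\in\N^n$ define
\[
I_v=y^{D/z}\sum_{(\nu,\lambda)}y^\nu\,C(\nu,\lambda),\qquad y^{D/z}=\prod_my_m^{D_m/z},
\]
where the sum is over the rational solutions of
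\begin{equation}\label{eq:nu}
\sum_m\nu_m m+v=\sum_b\lambda_bo_b .
\end{equation}
Condition \eqref{eq:cond} holds for every term that is not zero by convention. Indeed, if $\lambda_b\notin\N$ and $j\in J_b$, then $\sum_m\nu_mm_j=\lambda_b-v_j\notin\N$, so some $m\in\tau(\nu)$ has $m_j>0$.

The sector of $C(\nu,\lambda)$ has age $\sum\langle-\nu_m\rangle-\sum\langle-\lambda_b\rangle$, and counting factors gives $\deg C(\nu,\lambda)=\sum\lambda_b-\sum\nu_m$. So $I_v$ is homogeneous of degree $|v|$ if we put $\deg y_m=1-|m|$.

\begin{lem}\label{lem:rel}
For $v\in\N^n$ and $j\in J_b$ we have $z\,\partial I_v/\partial y_m=I_{v+m}$ and
\begin{equation}\label{eq:rel}
\sum_m m_jy_mI_{v+m-e_j}-I_{v+o_b-e_j}+zv_jI_{v-e_j}=0 ,
\end{equation}
where terms with coefficient zero are omitted.
\end{lem}

\begin{proof}
Write $\delta_m$ and $\delta_b$ for unit vectors. If \eqref{eq:cond} holds, then
\begin{align}
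(D_m+\nu_mz)\,C(\nu,\lambda)&=C(\nu-\delta_m,\lambda),\label{eq:a}\\
(L_b+(\lambda_b+1)z)\,C(\nu,\lambda)&=C(\nu,\lambda+\delta_b).\label{eq:b}
\end{align}
For $\nu_m\ne0$ and for $\lambda_b\ne-1$, these follow from $(D+qz)h(D,q)=h(D,q-1)$, valid for $q\neq0$. In the two remaining cases we have $h(D,0)=h(D,-1)=1$, and the cycle $Z$ is intersected with $D_m$ or with $\{f_b=0\}$. The first claim is \eqref{eq:a}.

The coefficient of $y^{\nu+D/z}$ in \eqref{eq:rel} is
\begin{equation}\label{eq:coef}
\sum_mm_jC(\nu-\delta_m,\lambda)-C(\nu,\lambda+\delta_b)+zv_jC(\nu,\lambda),
\end{equation}
where $(\nu,\lambda)$ solves \eqref{eq:nu} with $v-e_j$ in place of $v$. In particular $\sum_mm_j\nu_m+v_j=\lambda_b+1$. We may assume that $\tau(\nu)$ is a cone and that $\nu_m\in\N$ for $m\in B$, since otherwise every term vanishes.

If $(\nu,\lambda)$ satisfies \eqref{eq:cond}, then by \eqref{eq:a} and \eqref{eq:b} the expression \eqref{eq:coef} equals
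\[
\Big(\sum_mm_jD_m-L_b+z\Big(\sum_mm_j\nu_m+v_j-\lambda_b-1\Big)\Big)C(\nu,\lambda)=0 .
\]

Suppose that \eqref{eq:cond} fails. The argument after \eqref{eq:nu} still applies to every coordinate of $v-e_j$ that is non-negative. So $v_j=0$, $\lambda_b\notin\N$, and the restriction of $f_b$ to $V=V(\tau(\nu))$ is the single monomial $\prod u_m^{m_j}$. Thus $\nu_m\in\N$ whenever $m_j>0$. The equation $\sum m_j\nu_m=\lambda_b+1$ now forces $\lambda_b=-1$ and $\nu_m=0$ for these $m$. All terms of \eqref{eq:coef} therefore have the same factors $h$. The expression vanishes because of the equality of cycles $\sum_{m\in A}m_j[V\cap D_m]=[V\cap\{f_b=0\}]$.
\end{proof}

We now specify the ring in which these series lie. For $v\in\N^n$, let $c(v)\in\Q_{\ge0}^A$ be the coordinates of $\bar v$ in the cone of $\Sigma$ containing it. Put $s_m=y_my^{-c(m)}$ for $m\in B$, and write $s_\alpha=s_{v_\alpha}$. For a nonzero term of $I_v$ we have
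\[
y^{c(v)}y^\nu=y^\beta\prod_{m\in B}s_m^{\nu_m},\qquad \beta=\nu|_A+c(v)+\sum_{m\in B}\nu_mc(m).
\]
Here $\sum\beta_m\bar m=0$, and $\beta_m\ge0$ outside a cone. So $\beta$ belongs to the Mori cone of $P$. Choose a lattice containing all these vectors and the degrees of all stable maps. Let $\Lambda$ be the completed semigroup ring of its points in the Mori cone, with monomials $y^\beta$, and let $\cO\subset\Lambda$ be the subring of convergent series. We use $\Lambda$ as Novikov ring. Let $\fm$ be the maximal ideal of $\Lambda[[s]]$.

The series $\tilde I_v=y^{c(v)}y^{-D/z}I_v$ has coefficients in $\Lambda[[s]]$. Since $h(D,q)=1$ for $-1\le q\le0$, Lemma \ref{lem:span} gives
\begin{equation}\label{eq:lead}
\tilde I_{v_\alpha}\equiv T_\alpha\pmod{\fm}.
\end{equation}

\begin{prop}\label{prop:A}
There are $\xi\in H\otimes\fm$ and $H$-valued series $\Upsilon_v$ without negative powers of $z$ such that, with $t=\xi+\sum_mD_m\log y_m$,
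\[
I_v=y^{D/z}\Phi(\xi)\Upsilon_v,\qquad \Upsilon_{v+m}=\nabla_m\Upsilon_v,\qquad \nabla_m=z\frac{\partial}{\partial y_m}+\frac{\partial t}{\partial y_m}\star .
\]
We have $y^{c(v_\alpha)}\Upsilon_{v_\alpha}\equiv\partial\xi/\partial s_\alpha\equiv T_\alpha$ modulo $\fm$. The coefficients of the monomials in $s$ in $\xi$, $\Phi(\xi)$, $y^{c(v)}\Upsilon_v$ and the quantum product at $\xi$ all converge on one neighborhood $U$ of the origin.
\end{prop}

\begin{proof}
Wang's theorem \cite[Theorem 1.1]{Wa} (see also \cite{Zh}) concerns a proper toric stack, presented as a GIT quotient of a vector space by a torus, and semi-invariant equations defining an irreducible complete intersection whose semistable locus is smooth. It says that the $I$-function lies on Givental's cone. No convexity is assumed. The term of the $I$-function of a given degree is $y^\nu C(\nu,\lambda)$, where $\nu_m$ and $\lambda_b$ are the degrees of the coordinates and of the equations.

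We present $P$ as the quotient of $\C^{A\sqcup B}$ by the kernel of $(\C^*)^{A\sqcup B}\to N\otimes\C^*$. This kernel is a torus because the $\bar e_j$ generate $N$. The coordinates indexed by $B$ are nonzero on the semistable locus. The substack $\cX$ is given by \eqref{eq:f}, with the products now taken over $A\sqcup B$.

These equations are linear in the variables $u_{e_j}$, with monomial coefficients. By the last part of Lemma \ref{lem:span}, the coefficients of $f_b$ vanish simultaneously only in codimension at least $2$ in Case I, and at least $3$ in Case II. So the affine complete intersection is irreducible. The relation among the degrees is \eqref{eq:nu} with $v=0$. Thus the $I$-function is $\tilde I_0$, and $\tilde I_0=\Phi(\xi)\Upsilon_0$ with $\Upsilon_0\equiv1$ modulo $\fm$.

By the divisor equation, $z\partial_{y_m}\circ y^{D/z}\Phi(\xi)=y^{D/z}\Phi(\xi)\circ\nabla_m$. Since $B$ contains the $e_j$, Lemma \ref{lem:rel} gives all the $\Upsilon_v$. In particular
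\[
y^{c(v_\alpha)}\Upsilon_{v_\alpha}=\Big(z\frac{\partial}{\partial s_\alpha}+\frac{\partial\xi}{\partial s_\alpha}\star\Big)\Upsilon_0 .
\]
Since $\Phi(\xi)\equiv1$, the first congruence is \eqref{eq:lead}, and the second follows by putting $z=0$.

For convergence, fix $v$ and a monomial in $s$. Then $\sum_{m\in A}\nu_m-\sum_b\lambda_b$ is fixed. Up to factors of polynomial growth, $C(\nu,\lambda)$ is a ratio of products of factorials whose arguments have the same sum above and below. It is therefore bounded by a multinomial coefficient, and grows exponentially in $\beta$ at a rate independent of $v$ and the monomial. So the coefficients of all the $\tilde I_v$ converge on a common neighborhood.

Let $M$ and $Y$ be the matrices with columns $\tilde I_{v_\alpha}$ and $y^{c(v_\alpha)}\Upsilon_{v_\alpha}$. Then $M=\Phi(\xi)Y$ is the Birkhoff factorization of $M$. It is unique, so both factors are homogeneous. At $s=0$, homogeneity makes it a block triangular factorization of the matrix $M|_{z=1}$, which is near the identity. Hence both factors converge and are invertible on some $U$. The higher coefficients in $s$ are found recursively by multiplying by these matrices and their inverses and separating powers of $z$, so they converge on $U$ as well. Finally, $\xi$ is read off from $\Phi(\xi)1$. The product is read off from the derivatives of $\Phi(\xi)$ in the $s_\alpha$, after shrinking $U$ so that the $\partial\xi/\partial s_\alpha$ are a basis at $s=0$.
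\end{proof}

At $s=0$ the class $\xi$ has degree $1$, so it belongs to $H^2(X,\C)^G$. We call $t(y)=t|_{s=0}$ the \emph{mirror map}. If we lift $\xi|_{s=0}$ to $H^2(P)$, the substitution $y^\beta\mapsto e^{t(y)\cdot\beta}$ is an automorphism of both $\Lambda$ and $\cO$. So a series in $e^{t\cdot\beta}$ converges near the large radius limit exactly when it converges as a series in $y$.

\subsection{The mirror isomorphism}

Fix a point $y^\circ\in(\C^*)^A$, with a choice of logarithms, that lies over $U$ and for which $W=W_{y^\circ}$ is non-degenerate. Let $R=\C[[y-y^\circ,s]]$, and regard $F$ as a deformation of $W$ over $R$.

\begin{prop}\label{prop:iso}
There is a constant $c\ne0$ such that $x^v\mapsto c\Upsilon_v$ defines an isomorphism
\[
\Theta:\cH_F\longrightarrow H\otimes R[[z]] .
\]
It takes the Gauss--Manin connection to $\nabla$, and $K$ to the orbifold Poincar\'e pairing.
\end{prop}

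\begin{proof}
First take $c=1$. Equation \eqref{eq:rel} says that $(z\partial_j+\partial_jF)x^v$ is sent to zero. So $\Theta$ is well defined. By Proposition \ref{prop:A} it respects the connections and is surjective.

The ring $\Jac(F)=R[[x]]/(\partial_1F,\dots,\partial_nF)$ is finite over $R$. It is regular, because the equations $\partial_jF=0$ can be solved for the variables $y_{e_j}$. In particular it is a domain. Modulo $z$, the map $\Theta$ takes multiplication by $x_j$ to quantum multiplication by $\partial t/\partial y_{e_j}$. Its kernel is therefore an ideal of $\Jac(F)$. The quotient by a nonzero ideal is a torsion $R$-module, whereas $H\otimes R$ is free and nonzero. So $\Theta$ is bijective modulo $z$, and hence bijective.

The pairing $K$ and the pullback of the Poincar\'e pairing are both flat and non-degenerate. They differ by an automorphism $\Psi$ of $\cH_F$ commuting with the connection. We claim that any endomorphism commuting with the connection belongs to $\C[[z]]$. The traces of its powers have zero derivatives, so they belong to $\C[[z]]$. Modulo $z$ the endomorphism commutes with the $x_j$, so it is multiplication by an element of $\Jac(F)$. The characteristic polynomial of this element has coefficients in $\C$, and $\Jac(F)$ is a domain, so the element is a constant. Subtract this constant, divide by $z$, and repeat. This proves the claim.

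Both pairings have degree $-2$ and $\Theta$ is homogeneous, so $\Psi$ has degree $0$ and is a nonzero constant. We absorb it in $c$.
\end{proof}

Since the variables $y-y^\circ$ are included in $R$, the constant $c$ can be taken independent of $y^\circ$. At $s=0$ the elements $\phi_\alpha(y)=\Theta^{-1}(T_\alpha)$ form a good basis $\phi(y)$ of $\cH_{W_y}$, holomorphic in $y$.

\begin{prop}\label{prop:period}
There are $t_0\in H^2(X,\C)^G$ and a realization of $\DD$ as a tube domain at a rational cusp in which the period of $W_y$ is $t(y)/2\pi i+t_0$. Up to a constant, $\phi_1(y)$ is the standard trivialization of $\cL$. The quadratic space $V$ is similar over $\Q$ to the sum of $S(\sigma)$ and a hyperbolic plane.
\end{prop}

\begin{proof}
The part of $H$ of integral degree is $H^*(X,\C)^G$. For dimension reasons, small quantum multiplication by a divisor on this part is the cup product. So, at $s=0$ and $z=1$, the map $e^{t(y)}\Theta$ is a flat identification of $V\otimes\C$ with $H^*(X,\C)^G$. It sends $\phi_1(y)$ to $e^{t(y)}=1+t+t^2/2$. These vectors are isotropic for the form of $V$, and their multiples are Zariski dense in the isotropic cone of the Mukai form. So the two forms are proportional.

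Let $y_m$ turn around zero a sufficiently divisible number $k$ of times. The monodromy is $\exp(\pm2\pi ikD_m)$, and it is defined over $\Q$. The $D_m$ span $S(\sigma)\otimes\Q$, so the operator $N_D=2\pi iD\cup$ preserves $V$ for every $D\in S(\sigma)\otimes\Q$.

Consequently $H^4(X,\C)$, the image of $N_D^2$ when $D^2\ne0$, is spanned by an isotropic vector $e\in V$. Choose an isotropic $f\in V$ with $(e,f)=1$. The map $D\mapsto N_Df$ is a rational similarity from $S(\sigma)\otimes\Q$ onto $e^\perp/e$. The isotropic vector $1$ is not orthogonal to $e$, so it is a multiple of $\exp(N_{t_0})f$ for some complex $t_0$. Then $e^t$ is the same multiple of $\exp(N_{t/2\pi i+t_0})f$, which is the tube domain parametrization.
\end{proof}

\subsection{Main Theorem}

We can now state Theorem \ref{thm:intro} precisely. We identify $\Jac(W_y)$ with $H$ by sending $g$ to $\Theta(g\phi_1)$ modulo $z$.

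\begin{thm}\label{thm:main}
Let $\cX$, $W_y$, $t(y)$ and $\phi(y)$ be as above.
\begin{enumerate}
\item[(a)] The Frobenius manifold of $\cX$ at $t(y)$ is that of $(W_y,\phi(y))$. Each series $\cF_{g,\ba}$ converges near the large radius limit, and its analytic continuation satisfies
\[
\cF_{g,\ba}(t(y))=\cF_{g,\ba}^{W_y,\phi(y)} .
\]
\item[(b)] There are real analytic sections $\widehat\cF_{g,\ba}$ of $\cL^{2g-2}\otimes(\Jac^*)^{\otimes k}$ over all of $\cM$ with the following property. In the trivialization $\phi_1(y)$, each is a polynomial in one finite set of real analytic functions, independent of $g$ and $\ba$. Its coefficients are polynomials in the correlators of $\cX$, and its constant term is $\cF_{g,\ba}$. Restricted to insertions of degree $1$, it descends to a $\Gamma$-invariant section of $\cL^{2g-2}\otimes(T^*\DD)^{\otimes k}$ over $\DD^\circ$.
\item[(c)] The components of all the $\cF_{g,\ba}(t(y))$ lie in one finitely generated $\C(y)$-algebra.
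\end{enumerate}
\end{thm}

\begin{proof}
(a) Restrict to the slice on which $y=y^\circ$ and only the variables $s_1,\dots,s_\mu$ vary. By Proposition \ref{prop:A}, the map $t$ identifies this slice with the formal neighborhood of $t(y^\circ)$ in $H$. The monomials $x^{v_\alpha}$ are a basis of $\Jac(W)$, because $\Theta$ sends them to a basis. So $F$ restricts to a miniversal unfolding.

Put $\zeta=\Theta^{-1}(1)$, and let $\xi^\circ$ be the value of $\xi$ at the origin of the slice. The operators $e^{(F-W)/z}$ and $\Phi(\xi^\circ)^{-1}\Phi(\xi)$ trivialize the two connections, and both are the identity at the origin. So they correspond under $\Theta$. The second is $1+O(z^{-1})$, and therefore $\zeta$ satisfies the condition of Theorem \ref{thm:B}(i) for $\phi(y^\circ)$. Thus $\zeta$ is the primitive form. For a vector field $\partial$ we have $\Theta(\partial F\cdot\zeta)\equiv\partial t$ modulo $z$. By Proposition \ref{prop:iso}, the map $t$ preserves products, units and metrics. It preserves Euler fields by homogeneity. This proves the first assertion.

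In particular, the discriminant $\delta\in\Lambda[[s_1,\dots,s_\mu]]$ of the characteristic polynomial of multiplication by the Euler field is nonzero, because a general member of a miniversal unfolding has distinct critical values. We can therefore apply Teleman's theorem over the algebraic closure of the fraction field of this ring. Let $\cF\in\Lambda[[s_1,\dots,s_\mu]]$ be a component of an ancestor correlator at $\xi$. Givental's formula gives an identity
\begin{equation}\label{eq:giv}
\delta^j\cF=Q ,
\end{equation}
where $j\ge0$ and $Q$ is a polynomial in the structure constants of the product and the components of the Euler field. By Proposition \ref{prop:A}, the coefficients of $\delta$ and $Q$ converge on $U$.

Let $\delta_0$ be the coefficient of the lowest monomial of $\delta$ for a monomial order. By \eqref{eq:giv}, $\delta_0^j\cF|_{s=0}$ is a coefficient of $Q$. So $\cF|_{s=0}$ belongs to $\Lambda\cap\cO[\delta_0^{-1}]$, which is $\cO$ because $\Lambda$ is faithfully flat over $\cO$. This proves convergence, and continues $\cF|_{s=0}$ meromorphically to $U$.

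The Saito--Givental correlator on the slice through $y^\circ$ is a power series, by Theorem \ref{thm:B}(ii). It satisfies the specialization of \eqref{eq:giv}, since the Frobenius manifolds agree. Hence the two constant terms are equal when $\delta_0(y^\circ)\neq0$. The general case follows by continuity.

(b) For $W\in\cM$, choose a good basis $\hat\phi$ of the canonical span in Theorem \ref{thm:B}(iv), and put
\[
\widehat\cF_{g,\ba}(W)=\cF_{g,\ba}^{W,\hat\phi}\cdot\hat\phi_1^{\,\otimes(2g-2)} .
\]
By Theorem \ref{thm:B}(iii) this is independent of the choice, and it is real analytic. It is canonically attached to $W$, so it is invariant under graded changes of variables. By Lemma \ref{lem:torelli}, its restriction to $\Jac(W)_1=T\DD$ descends to a $\Gamma$-invariant section over $\DD^\circ$.

For $W=W_y$, take $\hat\phi_1=\phi_1(y)$, and let $\mathsf R(y)$ be the operator relating the span of $\phi(y)$ to the canonical span. By (a) and Theorem \ref{thm:B}(iii), $\widehat\cF_{g,\ba}$ is a polynomial of the required kind in the entries of $\mathsf R_1(y)$ and $\mathsf R_2(y)$.

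(c) The module $\cH_{W_y}$ and its pairing are defined over $\Q(y)$. In a homogeneous basis, $K$ is the residue pairing composed with a self-adjoint operator congruent to $1$ modulo $z$. This operator is unipotent by homogeneity. Applying its inverse square root gives a good basis $\phi'$ defined over $\Q(y)$.

The recursive solution for the primitive form in Theorem \ref{thm:B}(i), and the identities \eqref{eq:giv} for $\phi'$, are then defined over $\Q(y)$. As in (a), the correlators $\cF^{W_y,\phi'}_{g,\ba}$ are quotients of coefficients in these identities, so they are rational functions of $y$.

Let $\mathsf B(y,z)$ be the matrix expressing $\phi(y)$ in terms of $\phi'$. It and its inverse are polynomial in $z$. By (a) and Theorem \ref{thm:B}(iii), every correlator of $\cX$ is a polynomial over $\C(y)$ in the finitely many coefficients of $\mathsf B$ and $\mathsf B^{-1}$.
\end{proof}

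Part (b) is what we mean by quasi-automorphy, following \cite[\S2]{IMRS}. Together with Proposition \ref{prop:period}, the theorem proves Theorem \ref{thm:intro}.

\section{Examples}\label{sec:ex}

\begin{table}[h]
\centering
\begin{tabular}{@{}rlrrl@{}}\toprule
$p$ & Weights of the mirror & $r$ & $\mu$ & Group\\ \midrule
3 & $(1,1,1,1,1,1;3)$ & 20 & 64 & $O(2,20)$\\
5 & $(2,1,1,1;5)$ & 18 & 96 & $O(2,18)$\\
7 & $(3,2,1,1;7)$ & 16 & 120 & $O(2,16)$\\
11 & $(5,3,2,1;11)$ & 12 & 144 & $O(2,12)$\\
13 & $(5,4,3,1;13)$ & 10 & 144 & $O(2,10)$\\
17 & $(7,5,3,2;17)$ & 6 & 120 & $O(2,6)$\\
19 & $(7,5,4,3;19)$ & 4 & 96 & $O(2,4)$\\ \bottomrule
\end{tabular}
\medskip
\caption{The mirrors of the K3 surfaces with an automorphism of order $p$ and $r=23-p$}\label{tab}
\end{table}

\begin{proof}[Proof of Corollary \ref{cor:prime}]
The last six weight systems of Table \ref{tab} are among the 95 \cite{Yo}. Take one of the seven, and let $(X,\sigma)$ be the pair constructed above. Write $r=22-(p-1)q$. By the Lefschetz formula the fixed locus of $\sigma$ has Euler number $24-pq$. It has no odd cohomology, by Lemma \ref{lem:span}. Therefore
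\[
\dim H=r+2+(p-1)(24-pq)=24p-(p^2-1)q .
\]
By Proposition \ref{prop:iso}, $\dim H$ is the Milnor number $\mu=\prod_j(p/w_j-1)$, which is listed in the table. In each row $\mu=24p-(p^2-1)$. Hence $q=1$ and $r=23-p$.
\end{proof}

For $p=5$, $7$ and $13$ the surfaces $X$ have lattice invariants $(r,a)=(18,1)$, $(16,1)$ and $(10,1)$. Their mirrors are the families numbered 21, 66 and 87 in \cite{CLPS}, with invariants $(2,1)$, $(4,1)$ and $(10,1)$. For these entries, Theorem \ref{thm:main} extends the matching of lattices to the curve counts of all genera.

\begin{ex}
By Theorem \ref{thm:main}(a), the small quantum cohomology ring of $\cX$ at $t(y)$ is $\Jac(W_y)$. By the theorem of Mather and Yau \cite{MY}, this ring determines the singularity $W_y$. So the equation of the mirror can be recovered from counts of rational curves.

This is simplest for $p=3$. The automorphism $\sigma$ fixes six rational curves and nine points, and $H$ has dimensions $1,6,15,20,15,6,1$ in degrees $0,\frac13,\dots,2$. The part of degree $\frac13$ is spanned by the six fixed curves. The kernel of the quantum product
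\[
\Sym^2H^{1/3}\longrightarrow H^{2/3}
\]
at $t$ is a six-dimensional space of quadrics. It is spanned by the partial derivatives of the cubic fourfold with period $t/2\pi i+t_0$.
\end{ex}

\begin{thebibliography}{CLPS}

\bibitem[ABS]{ABS} M. Artebani, S. Boissi\`ere and A. Sarti, \emph{The Berglund--H\"ubsch--Chiodo--Ruan mirror symmetry for K3 surfaces}, arXiv:1108.2780.

\bibitem[AST]{AST} M. Artebani, A. Sarti and S. Taki, \emph{K3 surfaces with non-symplectic automorphisms of prime order}, Math. Z. 268 (2011).

\bibitem[Ba]{Ba} V. Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. 3 (1994).

\bibitem[Bo]{Bo} A. Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. 6 (1972).

\bibitem[BH]{BH} L. Borisov and R. P. Horja, \emph{On the better behaved version of the GKZ hypergeometric system}, Math. Ann. 357 (2013).

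\bibitem[CK]{CK} A. Chiodo and E. Kalashnikov, \emph{Mirror symmetry and automorphisms}, arXiv:1907.11785.

\bibitem[CCIT]{CCIT} T. Coates, A. Corti, H. Iritani and H.-H. Tseng, \emph{A mirror theorem for toric stacks}, Compos. Math. 151 (2015).

\bibitem[CLPS]{CLPS} P. Comparin, C. Lyons, N. Priddis and R. Suggs, \emph{The mirror symmetry of K3 surfaces with non-symplectic automorphisms of prime order}, arXiv:1211.2172.

\bibitem[CP]{CP} P. Comparin and N. Priddis, \emph{BHK mirror symmetry for K3 surfaces with non-symplectic automorphism}, arXiv:1704.00354.

\bibitem[Gi1]{Gi1} A. Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001).

\bibitem[Gi2]{Gi2} A. Givental, \emph{Symplectic geometry of Frobenius structures}, in Frobenius Manifolds, Aspects Math. E36, Vieweg, 2004.

\bibitem[Ir]{Ir} H. Iritani, \emph{Quantum cohomology and periods}, Ann. Inst. Fourier 61 (2011).

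\bibitem[IMRS]{IMRS} H. Iritani, T. Milanov, Y. Ruan and Y. Shen, \emph{Gromov--Witten theory of quotient of Fermat Calabi--Yau varieties}, arXiv:1605.08885.

\bibitem[JSZ]{JSZ} F. Janda, N. Sultani and Y. Zhou, \emph{Gromov--Witten invariants of non-convex complete intersections in weighted projective stacks}, arXiv:2409.06193.

\bibitem[KS]{KS} M. Krawitz and Y. Shen, \emph{Landau--Ginzburg/Calabi--Yau correspondence of all genera for elliptic orbifold $\PP^1$}, arXiv:1106.6270.

\bibitem[LLS]{LLS} C. Li, S. Li and K. Saito, \emph{Primitive forms via polyvector fields}, arXiv:1311.1659.

\bibitem[LLSS]{LLSS} C. Li, S. Li, K. Saito and Y. Shen, \emph{Mirror symmetry for exceptional unimodular singularities}, arXiv:1405.4530.

\bibitem[MY]{MY} J. Mather and S. S.-T. Yau, \emph{Classification of isolated hypersurface singularities by their moduli algebras}, Invent. Math. 69 (1982).

\bibitem[Mi]{Mi} T. Milanov, \emph{Analyticity of the total ancestor potential in singularity theory}, Adv. Math. 255 (2014).

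\bibitem[MR]{MR} T. Milanov and Y. Ruan, \emph{Gromov--Witten theory of elliptic orbifold $\PP^1$ and quasi-modular forms}, arXiv:1106.2321.

\bibitem[OW]{OW} G. Oberdieck and B. Williams, \emph{Quasi-modular forms for the orthogonal group and Gromov--Witten theory of Enriques surfaces}, arXiv:2505.09535.

\bibitem[OZ]{OZ} K. Oguiso and D.-Q. Zhang, \emph{On Vorontsov's theorem on K3 surfaces with non-symplectic group actions}, Proc. Amer. Math. Soc. 128 (2000).

\bibitem[ST]{ST} I. Satake and A. Takahashi, \emph{Gromov--Witten invariants for mirror orbifolds of simple elliptic singularities}, arXiv:1103.0951.

\bibitem[SS]{SS} N. Sheridan and I. Smith, \emph{Homological mirror symmetry for generalized Greene--Plesser mirrors}, Invent. Math. 224 (2021).

\bibitem[Sk]{Sk} H. Skarke, \emph{Weight systems for toric Calabi--Yau varieties and reflexivity of Newton polyhedra}, Modern Phys. Lett. A 11 (1996).

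\bibitem[St]{St} J. Steenbrink, \emph{Intersection form for quasi-homogeneous singularities}, Compositio Math. 34 (1977).

\bibitem[SW]{SW} N. Sultani and R. Webb, \emph{Some applications of abelianization in Gromov--Witten theory}, arXiv:2208.07439.

\bibitem[Te]{Te} C. Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012).

\bibitem[Vo]{Vo} C. Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques de $\PP^5$}, Invent. Math. 86 (1986); erratum, 172 (2008).

\bibitem[Wa]{Wa} J. Wang, \emph{A mirror theorem for Gromov--Witten theory without convexity}, arXiv:1910.14440.

\bibitem[Yo]{Yo} T. Yonemura, \emph{Hypersurface simple K3 singularities}, Tohoku Math. J. 42 (1990).

\bibitem[Zh]{Zh} Y. Zhou, \emph{Quasimap wall-crossing for GIT quotients}, Invent. Math. 227 (2022).

\end{thebibliography}

\end{document}
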